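\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newcommand{\prop}[1]{\textsl{#1}}

\begin{document}

\title{Anything Goes without Non-Bossiness:\\ Efficient and Strategy-Proof House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In house allocation with strict preferences, the Pareto efficient, strategy-proof, and non-bossy mechanisms are the trading cycles mechanisms. We ask how much structure survives without non-bossiness. Call a mechanism \emph{trade-free} if its agents can never gain by exchanging their assignments. We prove that a mechanism, on any product domain, is a restriction of an efficient and strategy-proof mechanism on the unrestricted domain of a larger market if and only if it is strategy-proof and trade-free. The larger market has linear size, and the larger mechanism can be taken to be neutral. With non-wastefulness in place of efficiency, every strategy-proof mechanism arises. Efficient and strategy-proof house allocation therefore contains, after relabeling, every strategy-proof rule of every finite environment with strict preferences, including majority voting and deferred acceptance. When agents may remain unassigned, it suffices to add two agents per object, with no new objects and no change in preferences. That result also covers lotteries, under both ordinal and ex ante efficiency.
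\end{abstract}

\section{Introduction}

Indivisible objects are to be divided among agents who need one each, and money cannot be used. The two basic demands on a mechanism for this problem are \prop{Pareto efficiency} and \prop{strategy-proofness}. The general descriptions of mechanisms that meet them rest on a third demand, \prop{non-bossiness}: an agent who does not change her own assignment must not change anyone else's. With it, one obtains the trading cycles mechanisms (P\'apai, 2000; Pycia and \"Unver, 2017). Thomson (2016) argues that the main justification for \prop{non-bossiness} is the technical help it gives in characterizations. Feng and Coreno (2024) dispense with it by restricting how ties among equals are broken, and arrive at the serial dictatorships. We ask what the two basic demands imply on their own.

One might hope for a mild enlargement of the known class. In the textbook \prop{bossy} mechanism, a dictator takes her favorite object, and the rest of her report determines the order of the agents who follow. Influence runs in one direction, from an agent who has been served to agents who have not. This suggests that every efficient and \prop{strategy-proof} mechanism might be a trading procedure in which control rights depend on the reports of agents who have already left.

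We show that the class is instead as rich as it could be. Take a mechanism, fix the reports of some agents, and confine the others to a subdomain. The result is a \emph{restriction} of the mechanism. A restriction of an efficient and \prop{strategy-proof} mechanism is plainly \prop{strategy-proof}. It is also \prop{trade-free}, meaning that its agents cannot gain by exchanging their assignments. Our main result is that there is no further condition: every \prop{strategy-proof} and \prop{trade-free} mechanism is such a restriction (Theorem~\ref{thm:pe}). If efficiency is weakened to \prop{non-wastefulness}, every \prop{strategy-proof} mechanism is one (Theorem~\ref{thm:nw}). Both statements remain true if the larger mechanism must be \prop{neutral} and its market must have equally many agents and objects (Proposition~\ref{prop:neutral}).

The theorems have a constructive and a negative reading. Constructively, they supply efficient and \prop{strategy-proof} mechanisms in which a group of agents takes a majority vote, runs deferred acceptance, or elects the recipient of a contested object. The same agents both determine the outcome and are subject to it. Negatively, they show that any description of all efficient and \prop{strategy-proof} house allocation mechanisms must accommodate every \prop{strategy-proof} rule of every finite environment with strict preferences (Corollary~\ref{cor:all}). It is also NP-hard to decide whether a list of observed outcomes could have come from such a mechanism (Proposition~\ref{prop:np}).

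With an outside option the conclusion is sharper. The original agents keep their unrestricted domain and no objects are added (Theorem~\ref{thm:null}). The mechanism may also be random, and may use cardinal information. In particular, \prop{strategy-proofness} and \prop{ex ante efficiency} do not force a mechanism to ignore preference intensities.

\subsection{Organization}
Sections~\ref{sec:model} and~\ref{sec:properties} give the model and the properties. Section~\ref{sec:restr} defines restrictions and recalls the one known mechanism that we use. Section~\ref{sec:results} states the main results and examines their assumptions. Section~\ref{sec:null} treats outside options and lotteries, and Section~\ref{sec:related} discusses related work. The proofs are in Appendices~\ref{app:proofs} and~\ref{app:null}.

\section{The model}\label{sec:model}

A \emph{market} $(N,O)$ consists of a nonempty finite set $N$ of agents and a finite set $O$ of objects, with $|O|\ge |N|$. An \emph{allocation} is an injective function $\mu:N\to O$. We write $\mu_i$ for the assignment of agent $i$ and $\mu(N)$ for the set of assigned objects.

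A \emph{preference} $R_i$ is a linear order on $O$, and $x\mathrel{R_i}y$ means that $x$ is at least as good as $y$. The notation $R_i:x,y,\dots$ says that $x$ is ranked first and $y$ second. The best object in a nonempty set $A\subseteq O$ is $\max_{R_i}A$.

A \emph{domain} is a product $\mathcal D=\prod_{i\in N}\mathcal D_i$ of nonempty sets of preferences. It is \emph{unrestricted} if every $\mathcal D_i$ contains all preferences. A \emph{mechanism} $g$ on $\mathcal D$ selects an allocation $g(R)$ at each profile $R\in\mathcal D$.

\section{Properties of allocations and mechanisms}\label{sec:properties}

A mechanism has a property of allocations if the allocation it selects has that property at every profile.

\subsection{Efficiency}
An allocation $\nu$ \emph{dominates} $\mu$ at $R$ if $\nu\ne\mu$ and $\nu_i\mathrel{R_i}\mu_i$ for every $i\in N$.

\paragraph{Pareto efficiency.} No allocation dominates $\mu$.
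\paragraph{Non-wastefulness.} No agent prefers an object outside $\mu(N)$ to her assignment.
\paragraph{Trade-freeness.} No allocation $\nu$ with $\nu(N)=\mu(N)$ dominates $\mu$.

\medskip
An allocation is \prop{Pareto efficient} exactly when it is \prop{non-wasteful} and \prop{trade-free}. \prop{Trade-freeness} alone allows a mechanism to withhold any objects it likes.

\subsection{Incentives and invariance}

\paragraph{Strategy-proofness.} $g_i(R)\mathrel{R_i}g_i(R_i',R_{-i})$ for all $R\in\mathcal D$, $i\in N$, and $R_i'\in\mathcal D_i$.
\paragraph{Non-bossiness.} $g_i(R_i',R_{-i})=g_i(R)$ implies $g(R_i',R_{-i})=g(R)$.
\paragraph{Neutrality.} On the unrestricted domain, permuting the names of the objects in all reports permutes the allocation in the same way.

\medskip
The \emph{menu} of agent $i$ at $R_{-i}$ is $M_i(R_{-i})=\{g_i(R_i',R_{-i})\mid R_i'\in\mathcal D_i\}$. A mechanism is \prop{strategy-proof} if and only if
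\begin{equation}\label{eq:menu}
g_i(R)=\max\nolimits_{R_i}M_i(R_{-i})\qquad\text{for all } R\in\mathcal D \text{ and } i\in N.
\end{equation}

\section{Restrictions and trading from an endowment}\label{sec:restr}

Let $g$ be a mechanism on a domain $\mathcal D$ of the market $(N,O)$. Let $f$ be a mechanism on the \emph{unrestricted} domain of a market $(N^+,O^+)$ with $N\subseteq N^+$ and $O\subseteq O^+$. We call $g$ a \emph{restriction} of $f$ if there are
\begin{itemize}
\item a fixed profile $\bar Q$ of reports for the agents in $N^+\setminus N$, and
\item for each $i\in N$ and $R_i\in\mathcal D_i$, a preference $R_i^+$ on $O^+$ that agrees with $R_i$ on $O$,
\end{itemize}
such that
\[
f_i\big((R_j^+)_{j\in N},\bar Q\big)=g_i(R)\qquad\text{for all } R\in\mathcal D \text{ and } i\in N.
\]
Thus $g$ is what the agents in $N$ experience on a product subdomain of $f$. They receive exactly the objects that $g$ prescribes, and the reports of the added agents do not vary with $R$. A restriction of a restriction is a restriction.

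Our proofs for house allocation use one known result about mechanisms.

\begin{fact}[Abdulkadiro\u{g}lu and S\"onmez, 1999]\label{fact}
For every market and every allocation $\omega$, there is a \prop{strategy-proof} and \prop{Pareto efficient} mechanism $T^\omega$ on the unrestricted domain such that $T_i^\omega(R)\mathrel{R_i}\omega_i$ for every profile $R$ and every agent $i$.
\end{fact}

One such mechanism is You Request My House--I Get Your Turn, with each agent $i$ as the existing tenant of $\omega_i$ and any fixed order of the agents. We call $\omega$ the \emph{endowment}.

\section{Main results}\label{sec:results}

\subsection{Restrictions of efficient and of non-wasteful mechanisms}

\begin{theorem}\label{thm:pe}
A mechanism is a restriction of a \prop{strategy-proof} and \prop{Pareto efficient} mechanism if and only if it is \prop{strategy-proof} and \prop{trade-free}.
\end{theorem}

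\begin{theorem}\label{thm:nw}
A mechanism is a restriction of a \prop{strategy-proof} and \prop{non-wasteful} mechanism if and only if it is \prop{strategy-proof}.
\end{theorem}

One construction proves both theorems. It adds $|N|+2|O|$ agents and $2|N|+2|O|$ objects.

It is easy to make $g$ efficient at a single profile of added agents, by letting them absorb the objects that $g$ leaves unused. The difficulty is that an absorber's menu then depends on the reports of the original agents, and \prop{strategy-proofness} carries this dependence to every other report she might make. At some of those reports she wants to trade with an original agent. Efficiency requires the trade, and the original agent can then profit from her influence over the absorber's menu.

The construction removes this conflict by giving each original agent a personal new object, which she ranks first. On the subdomain where $g$ is played, a rival takes that object. As soon as another agent's report leaves the subdomain, she receives it herself. She then has her first choice and nothing to gain, so her report can continue to determine other agents' menus. If she is the only one to leave the subdomain, the absorbers take every original object outside her menu under $g$, and she chooses from what remains.

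Two further requirements can be imposed at no cost.

\begin{proposition}\label{prop:neutral}
In Theorems~\ref{thm:pe} and~\ref{thm:nw}, the larger mechanism can be chosen to be \prop{neutral}, on a market with equally many agents and objects.
\end{proposition}

Svensson (1999) shows that \prop{strategy-proofness}, \prop{neutrality}, and \prop{non-bossiness} leave only the serial dictatorships. By Proposition~\ref{prop:neutral}, the first two properties, even together with \prop{Pareto efficiency}, admit every \prop{strategy-proof} and \prop{trade-free} mechanism as a restriction.

\subsection{Consequences}

Call a property of mechanisms \emph{hereditary} if it passes from a mechanism to all of its restrictions. \prop{Non-bossiness} and immunity to manipulation by coalitions are examples. Theorem~\ref{thm:pe} and Proposition~\ref{prop:neutral} determine all hereditary implications of the two basic demands.

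\begin{corollary}\label{cor:her}
A hereditary property holds for all \prop{strategy-proof}, \prop{Pareto efficient}, and \prop{neutral} mechanisms on unrestricted domains if and only if it holds for all \prop{strategy-proof} and \prop{trade-free} mechanisms.
\end{corollary}

\prop{Trade-freeness} can itself be arranged by relabeling. An \emph{environment} gives each agent $i$ a finite set $X_i$ of consequences and a nonempty set of linear orders on $X_i$. A \emph{rule} maps each profile of such orders to an element of $\prod_i X_i$, subject to whatever feasibility constraint the application imposes. Regard the sets $X_i$ as disjoint sets of objects, and let each agent rank the objects of the others last, in a fixed order. Any exchange of assignments then harms its participants, so the rule becomes a \prop{trade-free} mechanism.

\begin{corollary}\label{cor:all}
After this relabeling, every \prop{strategy-proof} rule in every environment is a restriction of a \prop{strategy-proof}, \prop{Pareto efficient}, and \prop{neutral} house allocation mechanism.
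\end{corollary}

The corollary covers majority voting between two alternatives and median voting on a single-peaked domain, where $X_i$ is a copy of the set of alternatives. It also covers student-proposing deferred acceptance with arbitrary priorities and capacities, where $X_i$ is a copy of the set of possible placements. Theorem~\ref{thm:pe} says more than the corollary, because it lets agents compete for the very same objects.

\begin{example}[Breaking a tie by election]\label{ex:vote}
Let $O=\{x\}\cup\{p_i\mid i\in N\}$, and let $\mathcal D_i$ consist of all preferences of the form $x,p_i,\dots$. Read agent $i$'s ranking of the objects $p_j$, $j\ne i$, as a ballot that ranks the other agents. Let $w:\mathcal D\to N$ be \emph{impartial}, in the sense that no agent's ballot affects whether she herself wins (Holzman and Moulin, 2013). Give $x$ to the winner $w(R)$ and $p_i$ to every other agent $i$. This mechanism is \prop{strategy-proof} and \prop{trade-free}. Hence every impartial election is the way in which some efficient and \prop{strategy-proof} mechanism, on a subdomain, chooses among the claimants of a single object. \hfill$\diamond$
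\end{example}

The next statement makes no reference to restrictions.

\begin{proposition}\label{prop:np}
Given a market and a list of profiles with an allocation for each, it is NP-hard to decide whether some \prop{strategy-proof} and \prop{Pareto efficient} mechanism on the unrestricted domain selects the listed allocations.
\end{proposition}

\subsection{The role of the assumptions}

Added agents are necessary, and their number must grow with $|O|$. Suppose that $g$ gives a single agent her worst object. A \prop{non-wasteful} mechanism with restriction $g$ must assign all her better objects to others, so at least $|O|-1$ agents must be added.

Bossiness is necessary as well. The mechanism of Example~\ref{ex:vote} is \prop{bossy} whenever $w$ is not constant. It is then a restriction of no \prop{non-bossy} mechanism, and in particular of no trading cycles mechanism.

Finally, the theorems describe restrictions exactly, but they do not list the efficient and \prop{strategy-proof} mechanisms of a given market. The subdomain on which $g$ is played is a small part of the domain of $f$. The results therefore leave room for characterizations in small markets or under additional properties, and for statements about typical profiles.

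\section{Extension: an outside option}\label{sec:null}

\subsection{Model}
Let $O$ be any nonempty finite set of real objects, and let $0$ denote remaining unassigned. A \emph{random allocation} is a nonnegative matrix $p=(p_{ix})_{i\in N,x\in O}$ whose row sums and column sums are at most one. Agent $i$ receives $0$ with her remaining probability. The column sum $\sum_i p_{ix}$ is the \emph{use} of $x$.

Each agent reports an injective utility function $u_i$ on $O\cup\{0\}$ with $u_i(0)=0$, and evaluates lotteries by expected utility. An object $x$ is \emph{acceptable} if $u_i(x)>0$. A mechanism selects a random allocation at every profile $u$ of such functions. It is \emph{ordinal} if it depends only on the induced rankings of $O\cup\{0\}$, and \emph{deterministic} if its entries are always zero or one.

A mechanism $g$ for $(N,O)$ is a \emph{reduced form} of a mechanism $f$ for $(N^+,O)$ if, for some fixed reports $\bar u$ of the added agents, $f_i(u,\bar u)=g_i(u)$ for all $u$ and all $i\in N$. This is more demanding than being a restriction, since the objects and the original agents' reports are left as they are.

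\subsection{Properties}
\prop{Strategy-proofness} now refers to expected utility. A random allocation is \prop{individually rational} if it gives agents only acceptable objects or $0$. It is \prop{non-wasteful} if no agent prefers an object whose use is below one to an outcome that she receives with positive probability.

Say that $q$ \emph{weakly improves} on $p$ if it gives every agent at least the same expected utility. Say that $q$ \emph{sd-improves} on $p$ if this holds for all utility functions that induce the reported rankings. We use two efficiency notions and the corresponding forms of \prop{trade-freeness}.

\paragraph{Sd-efficiency.} No $q\neq p$ sd-improves on $p$.
\paragraph{Sd-trade-freeness.} No $q\ne p$ that uses at most as much of each object sd-improves on $p$.
\paragraph{Ex ante efficiency.} Every $q$ that weakly improves on $p$ gives each agent the same expected utility as $p$.
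\paragraph{Ex ante trade-freeness.} Every $q$ that uses at most as much of each object and weakly improves on $p$ has the same expected utilities and the same uses as $p$.

\medskip
For deterministic allocations, both efficiency notions coincide with \prop{Pareto efficiency}.

\subsection{Extended results}

\begin{theorem}\label{thm:null}
In the model with an outside option, let $g$ be \prop{individually rational} and \prop{strategy-proof}. Then $g$ is a reduced form of an \prop{individually rational}, \prop{strategy-proof}, and \prop{non-wasteful} mechanism $f$ with $2|O|$ added agents, such that
\begin{enumerate}
\item[(i)] $f$ is ordinal if $g$ is ordinal, and deterministic if $g$ is deterministic;
\item[(ii)] $f$ is \prop{sd-efficient} if $g$ is \prop{sd-trade-free};
\item[(iii)] $f$ is \prop{ex ante efficient} if $g$ is \prop{ex ante trade-free}.
\end{enumerate}
Conversely, every reduced form of an \prop{individually rational}, \prop{strategy-proof}, and \prop{sd-efficient} mechanism is \prop{individually rational}, \prop{strategy-proof}, and \prop{sd-trade-free}.
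\end{theorem}

The theorem thus characterizes the reduced forms of \prop{sd-efficient} mechanisms, and of \prop{Pareto efficient} deterministic ones. For \prop{ex ante efficiency} we claim only sufficiency. The evident necessary condition is \prop{ex ante trade-freeness} without its clause on uses. The number of added agents is optimal up to a factor of two, because the mechanism that assigns nothing needs $|O|$ absorbers.

\begin{example}[Intensities can matter]\label{ex:card}
Let $N=\{1\}$ and $O=\{x,y\}$. Give the agent the best of three options: $x$ with probability one half, $y$ for sure, or $0$ for sure. This mechanism is \prop{individually rational}, \prop{strategy-proof}, and \prop{ex ante trade-free}. So there is a \prop{strategy-proof} and \prop{ex ante efficient} mechanism for five agents and two objects in which agent 1, with $u_1(x)>u_1(y)>0$, receives half of $x$ if $u_1(x)>2u_1(y)$ and all of $y$ if $u_1(x)<2u_1(y)$. \hfill$\diamond$
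\end{example}

\section{Related literature and discussion}\label{sec:related}

\paragraph{Characterizations with non-bossiness.}
P\'apai (2000) introduces the hierarchical exchange mechanisms. Pycia and \"Unver (2017) characterize all \prop{Pareto efficient}, \prop{strategy-proof}, and \prop{non-bossy} mechanisms; see also Bade (2020). Root and Ahn (2020) study general feasibility constraints and point to individual \prop{strategy-proofness} as the natural weakening of the group requirement. Theorem~\ref{thm:pe} shows how much that weakening admits in house allocation.

\paragraph{Characterizations without non-bossiness.}
The known characterizations on the unrestricted domain use another substantive property in its place. Ma (1994) imposes individual rationality with respect to endowments, and Hashimoto (2018) imposes the identical-preference lower bound. Feng and Coreno (2024) show that \prop{non-wastefulness}, \prop{strategy-proofness}, and a fixed resolution of ties among identical agents characterize the serial dictatorships. Theorem~\ref{thm:nw} shows that the first two of these properties admit every \prop{strategy-proof} mechanism as a restriction. The structure they obtain is thus due to the tie-breaking property.

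\paragraph{Constructions of bossy mechanisms.}
The idea that a dictator's report can reorder the remaining agents is old (Satterthwaite and Sonnenschein, 1981; Svensson, 1999), and the proof of Proposition~\ref{prop:neutral} is an instance of it. For a single object and an outside option, P\'apai (2001) notes that every efficient ordinal rule is \prop{strategy-proof}.

The closest construction we know is that of Chen (2026). On a domain of commuting preferences on a line, Chen lets each block of agents select the endowment of a neighboring block before top trading cycles is run, and obtains efficient rules that only large coalitions can manipulate. Our construction also feeds report-dependent endowments into a trading mechanism. It differs in working on the unrestricted domain and in reproducing an arbitrary mechanism, including one whose agents compete for the same objects.

\paragraph{Lotteries.}
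Zhou (1990) and Bogomolnaia and Moulin (2001) show that \prop{strategy-proofness} and symmetry conflict with \prop{ex ante efficiency} and \prop{sd-efficiency}, respectively. Our mechanisms are not symmetric, so Theorem~\ref{thm:null} is consistent with these results. Heo, Manjunath, and Alva (2024) characterize \prop{strategy-proof} mechanisms under a stronger efficiency notion, \prop{non-bossiness}, and other regularity conditions, and observe that no analogous result is known for \prop{sd-efficiency}. Ehlers, Majumdar, Mishra, and Sen (2020) derive ordinality from \prop{strategy-proofness} and a strong form of continuity. Example~\ref{ex:card} shows that, with an outside option, efficiency cannot take the place of such a condition. We do not know whether Theorem~\ref{thm:pe} extends to lotteries when every agent must receive a real object.

\appendix

\section{Proofs}\label{app:proofs}

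\subsection{Proofs of Theorems~\ref{thm:pe} and~\ref{thm:nw}}

\paragraph{Only-if direction.}
Let $g$ be a restriction of $f$. If agent $i$ gains under $g$ by reporting $R_i'$ instead of $R_i$, then she gains under $f$ by reporting $(R_i')^+$ instead of $R_i^+$, because $R_i^+$ agrees with $R_i$ on $O$. If an exchange among the agents in $N$ dominates $g(R)$, then the same exchange, with all other assignments unchanged, dominates the corresponding allocation of $f$.

\paragraph{If direction.}
Let $g$ be a \prop{strategy-proof} mechanism on a domain $\mathcal D$ of $(N,O)$, with menus $M_j$. We construct a \prop{strategy-proof} and \prop{non-wasteful} mechanism $f$ with restriction $g$, and show that $f$ is \prop{Pareto efficient} if $g$ is \prop{trade-free}.

\paragraph{Step 1: The larger market.}
Regard $N$ and $O$ as disjoint. For each index $k\in N\cup O$, create two objects $y_k,z_k$ and a \emph{pair} of agents $a_k,b_k$. For $j\in N$, agent $a_j$ is the original agent $j$. All other agents are new. Let $N^+$ be the set of all these agents, and let $O^+$ consist of $O$ and the new objects.

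The following reports are called \emph{compliant}. Unspecified objects are ranked in some fixed order.
\begin{itemize}
\item For $b_k$, $k\in N\cup O$: the single report $y_k,z_k,\dots$.
\item For $a_x$, $x\in O$: the single report $y_x,x,\dots$.
\item For $a_j$, $j\in N$: the reports $R_j^+$ with $R_j\in\mathcal D_j$, where $R_j^+$ ranks $y_j$ first, then the objects of $O$ in the order $R_j$, and then the other objects.
\end{itemize}
A pair is compliant at a profile if both of its members submit compliant reports.

For each $U\subseteq O$, define an endowment $\omega^U$ by the following table.
\[
\begin{array}{l|cc}
 & a_k & b_k\\ \hline
k\in N & y_k & z_k\\
k\in O\setminus U & y_k & z_k\\
k\in U & k & y_k
\end{array}
\]
The original objects assigned by $\omega^U$ are exactly those in $U$. Write $T^U$ for the mechanism that Fact~\ref{fact} associates with $\omega^U$.

\begin{lemma}\label{lem:closed}
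Let pair $k$ be compliant, and let $U\subseteq O$. Any allocation that gives both members of the pair at least their endowments under $\omega^U$ gives them exactly these endowments. In particular, $T^U$ does so, whatever the other agents report.
\end{lemma}

\begin{proof}
Both members rank $y_k$ first. One of them is endowed with $y_k$, so she must receive it. The other is endowed with her second choice and cannot receive $y_k$.
\end{proof}

\paragraph{Step 2: The mechanism.}
Let $Q$ be any profile of the larger market. Let $I(Q)$ be the set of $j\in N$ whose pair is not compliant. For $j\in N\setminus I(Q)$, let $R_j\in\mathcal D_j$ be the unique preference such that $a_j$ reports $R_j^+$. Define
\[
U(Q)=\begin{cases}
O\setminus\{g_j(R)\mid j\in N\} & \text{if } I(Q)=\emptyset,\\
O\setminus M_j(R_{-j}) & \text{if } I(Q)=\{j\},\\
\emptyset & \text{if } |I(Q)|\ge2.
\end{cases}
\]
The allocation $f(Q)$ is given by one of three rules.
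\begin{enumerate}
\item[(A)] If some pair $x\in O$ is not compliant, or if $|I(Q)|\ge2$, then $f(Q)=T^{U(Q)}(Q)$.
\item[(B)] If every pair $x\in O$ is compliant and $I(Q)=\{j\}$, then every agent outside pair $j$ receives her endowment under $\omega^{U(Q)}$. The remaining objects form the set
\[
A_j(R_{-j})=M_j(R_{-j})\cup\{y_j,z_j\}\cup\{z_x\mid x\in O\setminus M_j(R_{-j})\}.
\]
Agent $b_j$ takes her favorite object in this set, and then $a_j$ takes her favorite among the rest.
\item[(C)] If every pair is compliant, then the members of each pair $x\in O$ receive their endowments under $\omega^{U(Q)}$. For each $j\in N$, agent $b_j$ receives $y_j$ and agent $a_j$ receives $g_j(R)$.
\end{enumerate}
Rule (C) defines an allocation because $U(Q)$ is disjoint from the set of objects assigned by $g(R)$. It also shows that $g$ is a restriction of $f$.

\paragraph{Step 3: $f$ is strategy-proof.}
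Fix a pair and the reports of all agents outside it. We show that the assignments of its members, as functions of their two reports, coincide with those of a single \prop{strategy-proof} mechanism.

First consider a pair $x\in O$. The set $U=U(Q)$ does not depend on its reports. Under rule (A), its members receive their assignments under $T^U$. Under rules (B) and (C), the pair is compliant and its members receive their endowments under $\omega^U$. By Lemma~\ref{lem:closed}, these are again their assignments under $T^U$. So the pair faces $T^U$.

Now consider a pair $j\in N$. There are two cases.

\emph{Case 1: every other pair is compliant.} Then $R_{-j}$ is defined and fixed. We claim that the pair faces the serial dictatorship on $A_j(R_{-j})$ in which $b_j$ chooses first. If the pair is not compliant, this is rule (B). If it is compliant, that serial dictatorship gives $y_j$ to $b_j$. Since $R_j^+$ ranks $O$ above every new object other than $y_j$, it gives $a_j$ the object $\max_{R_j}M_j(R_{-j})$. By (\ref{eq:menu}), this object is $g_j(R)$. These are the assignments under rule (C).

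\emph{Case 2: some other pair is not compliant.} Let $U^*=O\setminus M_j(R_{-j})$ if all pairs in $N\setminus\{j\}$ are compliant, and let $U^*=\emptyset$ otherwise. This set does not depend on the reports of pair $j$. We claim that the pair faces $T^{U^*}$.

If pair $j$ is not compliant, then rule (A) applies and $U(Q)=U^*$. If pair $j$ is compliant, then either rule (A) applies, or rule (B) applies to a different pair. In both situations $a_j$ receives $y_j$ and $b_j$ receives $z_j$, by Lemma~\ref{lem:closed} in the first and by definition in the second. Here we use that the endowments of pair $j$ are the same for every $U$. By Lemma~\ref{lem:closed}, $T^{U^*}$ makes the same assignments to the pair.

\paragraph{Step 4: Non-wastefulness and efficiency.}
Under rule (A), $f(Q)$ is \prop{Pareto efficient} by Fact~\ref{fact}.

Under rule (B), let $\nu$ be an allocation that every agent finds at least as good as $f(Q)$. By Lemma~\ref{lem:closed}, $\nu$ agrees with $f(Q)$ outside pair $j$. Then $b_j$ must keep her favorite object in $A_j(R_{-j})$, and $a_j$ must keep her favorite among the rest. So $\nu=f(Q)$, and $f(Q)$ is \prop{Pareto efficient}.

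Under rule (C), any object that an agent prefers to her assignment either is some $y_k$ or belongs to $O$. All of these objects are assigned, so $f(Q)$ is \prop{non-wasteful}. This proves Theorem~\ref{thm:nw}.

Finally, suppose that $g$ is \prop{trade-free} and that rule (C) applies. Let $\nu$ be an allocation that every agent finds at least as good as $f(Q)$. By Lemma~\ref{lem:closed}, the pairs $x\in O$ keep their assignments, which include all of $U(Q)$. For $j\in N$, agent $b_j$ keeps her first choice $y_j$. Each $a_j$ must therefore receive an object of $O\setminus U(Q)$ that is at least as good as $g_j(R)$ under $R_j$. So $\nu$ redistributes among $N$ the objects assigned by $g(R)$ and harms no one. \prop{Trade-freeness} gives $\nu=f(Q)$. This proves Theorem~\ref{thm:pe}. \qed

\subsection{Proof of Proposition~\ref{prop:neutral}}

Start from the mechanism $f$ above. Add $|O^+|-|N^+|$ agents who choose, in a fixed order, from the objects that $f$ leaves unassigned. The resulting mechanism $f'$ has $f$ as a restriction. It inherits \prop{strategy-proofness}, \prop{non-wastefulness}, and, if $f$ has it, \prop{Pareto efficiency}. Its market has equally many agents and objects.

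Enumerate $O^+$ as $o_1,\dots,o_m$, and add one more agent $c$ and one more object $o_0$. Define $f''$ as follows. Agent $c$ receives her first choice. Let $\sigma(o_t)$ be the object that she ranks in position $t+1$, so that $\sigma$ is a bijection from $O^+$ to the remaining objects. Use $\sigma$ to translate the other agents' rankings of the remaining objects into preferences on $O^+$. Apply $f'$, and translate the resulting allocation back by $\sigma$.

Agent $c$ always receives her first choice, and for each of her reports the others face a relabeled copy of $f'$. Hence $f''$ inherits the three properties from $f'$. If the objects in all reports are permuted by $\tau$, then $\sigma$ becomes $\tau\circ\sigma$ and the profile passed to $f'$ is unchanged. Hence $f''$ is \prop{neutral}. When $c$ reports $o_0,o_1,\dots,o_m$, the map $\sigma$ is the identity. So $f'$, and therefore $g$, is a restriction of $f''$. \qed

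\subsection{Proof of Proposition~\ref{prop:np}}

Satisfiability is NP-complete for formulas in which each clause has only positive or only negative literals (Garey and Johnson, 1979, problem LO2). Take such a formula, with a linearly ordered set $V$ of variables, a family $\mathcal C_1$ of positive clauses, and a disjoint family $\mathcal C_2$ of negative clauses. We also write $C$ for the nonempty set of variables in a clause $C$. The formula is satisfiable if and only if one can choose $v(C)\in C$ for every clause so that
\begin{equation}\label{eq:sat}
v(C)\ne v(D)\qquad\text{for all } C\in\mathcal C_1 \text{ and } D\in\mathcal C_2.
\end{equation}

\paragraph{The instance.}
Let $N=\{1,2\}$. The set $O$ consists of the variables, one object $x_C$ for each clause, and two objects $p_1,p_2$. We describe a report of agent $i$ by a list of objects. The list is followed by $p_i$ and then by all other objects, and variables within a list appear in the order of $V$. For $\{i,j\}=\{1,2\}$ and $C\in\mathcal C_i$, define
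\[
\begin{array}{lll}
\text{for agent } i: & s_C:\ C,\ x_C, & t_C:\ V\setminus C,\ \{x_D\mid D\in\mathcal C_j\},\ x_C,\\[2pt]
\text{for agent } j: & r_C:\ x_C,\ V, & q_C:\ x_C.
\end{array}
\]
Each agent's reports are distinct, and they form her domain. For each $C\in\mathcal C_i$, prescribe two outcomes:
\begin{itemize}
\item at $(t_C,r_C)$, agent $i$ receives $x_C$ and agent $j$ receives $p_j$;
\item at $(s_C,q_C)$, agent $i$ receives $p_i$ and agent $j$ receives $x_C$.
\end{itemize}
Pass to the larger market of Step 1 above. Replace each of these profiles by the corresponding compliant profile, and complete each outcome by rule (C). The completion depends only on the prescribed outcome. The resulting list has polynomial size.

\paragraph{A mechanism yields a solution.}
Let a \prop{strategy-proof} mechanism select the listed allocations. Fix the added agents at their compliant reports. Write $M_i(r)$ for the menu of agent $i$ in this mechanism when the other original agent reports $r^+$.

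Let $C\in\mathcal C_i$. By the first prescribed outcome, $M_i(r_C)$ contains $x_C$. It does not contain $y_i$, any variable outside $C$, or any $x_D$ with $D\in\mathcal C_j$. By the second, $M_j(s_C)$ contains $x_C$ but not $y_j$. So at $(s_C,r_C)$ agent $j$ receives $x_C$. Agent $i$ has $x_C$ in her menu there, so she receives something she prefers to it, which must be a variable in $C$.

Let $v(C)$ be the first variable in $M_i(r_C)$, so that $v(C)\in C$. For $C\in\mathcal C_1$ and $D\in\mathcal C_2$, let agent 1 report $r_D$ and agent 2 report $r_C$. They receive $v(C)$ and $v(D)$, respectively. Hence (\ref{eq:sat}) holds.

\paragraph{A solution yields a mechanism.}
Let $v$ satisfy (\ref{eq:sat}). For $C\in\mathcal C_i$, set
\[
M_i(r_C)=\{v(C),x_C,p_i\}\qquad\text{and}\qquad M_j(s_C)=\{x_C,p_j\}.
\]
At every other report of her counterpart, let the menu of agent $k$ be $\{p_k\}$. Let $g$ give each agent the best object in her menu. Then $g$ is \prop{strategy-proof} and produces the prescribed outcomes. It remains to check that the two agents receive distinct objects and do not both want to swap.

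If some agent $k$ receives $p_k$, then the other agent receives something she prefers to $p_k$, and there is nothing more to check. Otherwise both receive objects on their lists, so both reports are of type $r$ or $s$. They cannot both be of type $s$, since then neither menu would contain a listed object. If agent $i$ reports $s_C$ and agent $j$ reports $r_D$, then necessarily $D=C$. Agent $i$ then receives $v(C)$, and agent $j$ receives her first choice $x_C$. If both reports are of type $r$, the agents receive two variables. These are distinct by (\ref{eq:sat}), and both agents rank them in the same way.

So $g$ is a \prop{strategy-proof} and \prop{trade-free} mechanism. The mechanism $f$ constructed in the proof of Theorem~\ref{thm:pe} is \prop{strategy-proof} and \prop{Pareto efficient}, and it selects the listed allocations. \qed

\section{Proofs for the outside-option model}\label{app:null}

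\subsection{Proof of Theorem~\ref{thm:null}}

For the converse statement, \prop{individual rationality} and \prop{strategy-proofness} clearly pass to reduced forms. Suppose that some $q\ne g(u)$ uses at most as much of each object as $g(u)$ and sd-improves on it. Replacing the rows of the agents in $N$ by $q$ then gives a feasible sd-improvement on $f(u,\bar u)$.

Now let $g$ be \prop{individually rational} and \prop{strategy-proof}. Add two agents $a_x,b_x$ for each $x\in O$.

\paragraph{Step 1: A default mechanism.}
There is a deterministic, ordinal, \prop{individually rational}, \prop{strategy-proof}, and \prop{Pareto efficient} mechanism $T$ under which each $a_x$ does at least as well as $x$. To obtain it, create a copy $0_i$ of the outside option for each agent $i$. Agent $i$ ranks $0_i$ in the position of $0$ and ranks the other copies last. Apply Fact~\ref{fact}, endowing each $a_x$ with $x$ and every other agent with her own copy.

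No agent receives an object that she ranks below her own copy. Indeed, the set of such agents includes everyone who holds another agent's copy, so moving each of them to her own copy would be a Pareto improvement. Identifying all copies with $0$ gives $T$.

A deterministic \prop{Pareto efficient} allocation is \prop{ex ante efficient}. Some agent holds her best outcome, since otherwise there would be waste or an improving cycle. Any weak improvement must give her that outcome for sure, and we can remove her with her assignment and repeat.

\paragraph{Step 2: The mechanism.}
Call $a_x$ \emph{compliant} if $x$ is her only acceptable object. Call $b_x$ \emph{compliant} if $x$ is acceptable to her. Given the reports $u$ of the original agents, let $s_x=1-\sum_{j\in N}g_{jx}(u)$. Define $f$ by three rules. Any probability not mentioned goes to the outside option.
\begin{enumerate}
\item[(C)] If all added agents are compliant, then the original agents receive $g(u)$, and each $a_x$ receives $x$ with probability $s_x$.
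\item[(B)] If the only added agent who is not compliant is some $a_x$, and she finds $x$ acceptable, then each $a_y$ with $y\ne x$ receives $y$. Object $x$ goes to $a_x$ with probability $s_x$ and to $b_x$ with probability $1-s_x$.
\item[(A)] Otherwise, $f$ agrees with $T$.
\end{enumerate}
The mechanism $f$ is \prop{individually rational} and satisfies (i). By rule (C), $g$ is a reduced form of $f$.

\paragraph{Step 3: $f$ is strategy-proof.}
An original agent cannot affect which rule applies. She faces $g$ under (C), receives $0$ under (B), and faces $T$ under (A).

Consider $a_x$, and suppose first that all other added agents are compliant. If she reports $x$ as acceptable, she receives $x$ with probability $s_x$ and nothing else, under (B) or (C). If she does not, then (A) applies, each other $a_y$ receives $y$, and she receives $0$. Since $s_x$ does not depend on her report, truth-telling is optimal.

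Suppose next that some other added agent is not compliant. Then either (A) applies, or $a_x$ is compliant and (B) applies to another object. In the latter case she receives $x$, as she would under $T$. So she faces $T$.

Finally consider $b_x$. When she is not compliant, (A) applies. If (A) also applies when she is compliant, she faces $T$. Otherwise, every $a_y$ finds $y$ acceptable and at most one of them is not compliant. Then $T$ gives each object $y$ to $a_y$, so a report that is not compliant gives $b_x$ the outcome $0$. A compliant report gives her $x$ with a probability that does not depend on the report, and no other real object. Again truth-telling is optimal.

\paragraph{Step 4: Non-wastefulness and efficiency.}
Under (A), the allocation is \prop{ex ante efficient} by Step 1.

Under (B), any weak improvement gives each $a_y$ with $y\ne x$ her best object $y$ for sure. Only $x$ remains. Both $a_x$ and $b_x$ find it acceptable, so each must keep at least her share of it, and these shares sum to one. Hence the allocation is \prop{ex ante efficient}.

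\prop{Ex ante efficiency} implies \prop{sd-efficiency} and \prop{non-wastefulness}, so only (C) remains. Under (C) every object has use one, so the allocation is \prop{non-wasteful}.

Let $q$ weakly improve on the allocation of rule (C). Since $x$ is the only object acceptable to $a_x$, she receives at least $s_x$ of it under $q$. The rows $q_N$ of the original agents therefore use at most as much of each object as $g(u)$ does.

If $g$ is \prop{sd-trade-free} and $q$ is an sd-improvement, then $q_N=g(u)$. If $g$ is \prop{ex ante trade-free}, then $q_N$ has the same expected utilities and the same uses as $g(u)$. In either case the original agents use exactly $1-s_x$ of each object $x$. So $a_x$ receives exactly $s_x$ of it, and nothing is left for the other added agents. In the first case $q$ equals the allocation of rule (C), which proves (ii). In the second case $q$ gives every agent the same expected utility as that allocation, which proves (iii). \qed

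\end{document}
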